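\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tors}{Tors}

\begin{document}
\title{On the homotopy classification of\\ $(n-1)$-connected $(2n+1)$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give complete homotopy invariants for closed $(n-1)$-connected $(2n+1)$-manifolds and Poincar\'e complexes, for all $n\ge3$ and with arbitrary torsion in homology. We first separate the attaching map of the top cell into a stable part and a quadratic part, and then absorb what remains by explicit equivalences. As an application we classify the total spaces of $S^{2k-1}$-bundles and $S^{2k-1}$-fibrations over $S^{2k}$ up to homotopy equivalence for all $k\ne1,2,4$. This completes a case left open by James and Whitehead.
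\end{abstract}

\section{Introduction}

Wall classified $(n-1)$-connected $2n$-manifolds both up to almost diffeomorphism and up to homotopy equivalence \cite{wall62}. For $(n-1)$-connected $(2n+1)$-manifolds he obtained the almost diffeomorphism classification when $n\ge4$ and $n\ne7$ \cite{wall67}. The homotopy classification in odd dimensions is known for $n=2$ by Barden \cite{barden} and St\"ocker \cite{stocker}, and for $n=3$ by Crowley \cite{crowley}, who also studied $n=7$. Connected sums of sphere bundles with torsion-free homology were treated by Ishimoto \cite{ishimoto}. To our knowledge, the general case has remained open.

The first examples with torsion are the total spaces of $S^{2k-1}$-bundles over $S^{2k}$ with Euler number $m\geq2$. A homotopy equivalence between two of them need not preserve the class of the fiber up to sign, so they are not classified by the work of James and Whitehead \cite{jw}. Sasao \cite{sasao} studied complexes with this cell structure. Crowley and Escher \cite{ce} solved the case $k=2$, and Zhu and Pan \cite{zp} the cases $k\le6$. For even $k$, Raj and Macko \cite{rm} recently computed the topological structure sets.

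In this paper we solve the general problem (Theorems \ref{general} and \ref{explicit}) and deduce the classification of sphere bundles (Theorem \ref{bundles}).

The plan resembles that of Liu's classification of $S^3$-bundles over $\mathbb CP^2$ \cite{liu}, which builds on \cite{ce}. Liu first compares two bundles as stable spherical fibrations, then removes the unstable obstruction between bundles of equal Euler class, and finally shows that an explicit family of equivalences accounts for all the others. We work with the attaching map of the top cell. Its stable class is the Spivak fibration, a quadratic linking form takes the place of the Euler class, and the explicit equivalences are built from the Hopf map. Our last step uses obstruction theory where \cite{liu} uses surgery, so it applies to Poincar\'e complexes too.

\emph{Convention}. Throughout, $n\ge3$, and $X$, $X'$ are oriented $(n-1)$-connected finite Poincar\'e complexes of dimension $2n+1$. Objects belonging to $X'$ carry a prime. Homotopy equivalences preserve orientation, except in Theorem \ref{bundles}. We write $\iota$ for the identity of $S^n$, $\eta$ for suspensions of the Hopf map, and $\pi_*^s$ for the stable stems.

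\subsection{The invariants}

Let $M(A)$ be the Moore space with $H_n=A$. Put $M_d=M(\Z/d)$, so that $M_0=S^n$. With $H=H_n(X)=\pi_n(X)$, a homology decomposition gives
\[
X\simeq Y\cup_\varphi e^{2n+1},\qquad Y=M(H)\vee S^{n+1}\vee\dots\vee S^{n+1},\qquad \varphi\in\pi_{2n}(Y).
\]
Let $D\colon H^{n+1}(Y)\to H$ be Poincar\'e duality. We identify $H^{n+1}(Y)$ with $[Y,S^{n+1}]$, and its torsion subgroup with $T=\Hom(\Tors H,\Q/\Z)$. There are three invariants defined for every $X$.

\begin{enumerate}
\item The linking form $b\colon T\times T\to\Q/\Z$, given by $b(a,a')=a'(Da)$.
\item The homomorphism $\alpha\colon H\to\pi_{2n}(S^{n+1})=\pi^s_{n-1}$, given by $\alpha(Dc)=c\circ\varphi$. Up to sign it is the Spivak fibration evaluated on $n$-spheres. We write $\eta\alpha(y)$ for the unstable composite $\eta\circ\alpha(y)\in\pi_{2n}(S^n)$.
\item For a homomorphism $a\colon H\to A$, induced by a map $\hat a\colon Y\to M(A)$, the class
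\[
\omega(a)=\hat a\circ\varphi\in\pi_{2n}(M(A))/I_a .
\]
Here $I_a$ is generated by the elements $x\circ\eta\alpha(y)+[x,a(y)]\circ\eta$ with $x\in A$ and $y\in H$.
\end{enumerate}

Suppose that $X$ is a smooth manifold, and let $\rho$ generate the image of $J$ in $\pi_{n-1}^s$. Then $\alpha=\tilde\alpha\cdot\rho$, where $\tilde\alpha$ is a homomorphism $H\to\Z$ if $n\equiv0\pmod4$, and $H\to\Z/2$ if $n\equiv1,2\pmod8$. For all other $n$ we have $\alpha=0$. We call $\alpha$ \emph{odd} if $\tilde\alpha$ is nonzero modulo $2$. This depends only on $\alpha$, because $\rho$ has even order in these cases.

Let $n\neq3,7$, and put
\[
\Pi_n=\pi_n^s\quad(n\text{ odd}),\qquad \Pi_n=\pi_{2n+1}(S^{n+1})\quad(n\text{ even}).
\]
When $X$ is a smooth manifold or $\alpha=0$, Section \ref{sec:inv} constructs two more invariants.

\begin{enumerate}\setcounter{enumi}{3}
\item For odd $n$, a \emph{quadratic refinement} $q\colon T\to\Q/2\Z$ of $b$. This means that $q(\lambda a)=\lambda^2q(a)$ and $q(a+a')=q(a)+q(a')+2b(a,a')$. It is a homotopy-theoretic counterpart of the refinement in \cite{wall67}.
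\item A class $\beta\in H\otimes\Pi_n$, taken in $H\otimes(\Pi_n/\langle\eta\rho\rangle)$ if $\alpha$ is odd.
\end{enumerate}

\subsection{Classification Results}

We call an isomorphism $\theta\colon H\to H'$ \emph{realizable} if it is induced by a homotopy equivalence $X\to X'$. It preserves $\omega(a)$, for $a\colon H'\to A$, if $\omega'(a)=\omega(a\theta)$.

\begin{theorem}\label{general}
Let $r$ be the dimension of the $\mathbb F_2$-vector space $\eta\alpha(H)$. An isomorphism $\theta$ is realizable if and only if it preserves $b$, $\alpha$, and $\omega(a)$ for all homomorphisms $a$ to groups with at most $\max(1,r)$ generators.
\end{theorem}

This covers all PL and topological manifolds. For smooth manifolds $r\le1$, so cyclic groups suffice. Outside dimensions $7$ and $15$ the answer then takes the following form.

\begin{theorem}\label{explicit}
Let $n\ne3,7$. Suppose that $X$ and $X'$ are both smooth manifolds, or that $\alpha=\alpha'=0$.
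\begin{enumerate}
\item If $\alpha$ is not odd, then $\theta$ is realizable if and only if it preserves $b$, $\alpha$, $\beta$ and, for odd $n$, also $q$.
\item If $\alpha$ is odd, let $d$ be the least order of an element of $H$ on which $\tilde\alpha$ is odd, with $d=0$ for infinite order. Choose $a\colon H'\to\Z/d$ congruent to $\tilde\alpha'$ modulo $2$. Then $\theta$ is realizable if and only if it preserves the invariants in (1) and the single class $\omega(a)$. Given the other invariants, this class has at most two possible values.
\item Every triple $(H,q,\beta)$ with nonsingular $b$ ($n$ odd), and every triple $(H,b,\beta)$ with nonsingular alternating $b$ ($n$ even), comes from a Poincar\'e complex with $\alpha=0$. No other triples occur when $\alpha=0$.
\end{enumerate}
\end{theorem}

Let $j_n$ be the order of the image of $J$ in $\pi_n^s$. For $n=4l-1$ it is the denominator of $B_{2l}/4l$. For $n\equiv1$ and $n\equiv5\pmod 8$ it is $2$ and $1$, respectively.

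\begin{corollary}\label{smooth}
Consider closed smooth $(n-1)$-connected $(2n+1)$-manifolds with $n\ne3,7$.
\begin{enumerate}
\item If $n\equiv5\pmod8$, the pair $(H,q)$ is a complete homotopy invariant.
\item If $n\equiv3\pmod4$, regard the stable normal bundle over $Y$ as an element $\nu$ of $H^{n+1}(Y;\pi_{n+1}BO)\cong H$. Then $(H,q,\nu\bmod j_n)$ is a complete homotopy invariant.
\end{enumerate}
\end{corollary}

An oriented $S^{2k-1}$-fibration $\xi$ over $S^{2k}$ has an Euler number $m$ and a stable class $[\xi]\in\pi^s_{2k-1}$. Reversing the orientation of the fiber if necessary, we may assume $m\ge0$. The case $m=0$ goes back to \cite{jw}.

\begin{theorem}\label{bundles}
Let $k\ne1,2,4$, and let $\xi,\xi'$ be $S^{2k-1}$-fibrations over $S^{2k}$ with Euler numbers $m,m'>0$. Their total spaces are homotopy equivalent if and only if $m=m'$ and, for every prime $\ell$ dividing $m$,
\[
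[\xi']=\pm[\xi]\quad\text{in the $\ell$-primary part of }\pi^s_{2k-1}\otimes\Z/m.
\]
The sign may depend on $\ell$. The number $m$ is always even. For each even $m>0$, the sphere bundles of vector bundles with Euler number $m$ represent exactly
\[
\prod_{\ell^e\,\|\,\gcd(m,\,j_{2k-1})}\bigl(\lfloor \ell^e/2\rfloor+1\bigr)
\]
homotopy types.
\end{theorem}

We construct the invariants in Section \ref{sec:inv} and describe the equivalences in Section \ref{sec:eq}. The theorems are proved in Section \ref{sec:class}.

\section{Stable and Quadratic Invariants}\label{sec:inv}

In this section $Y$ is any wedge of $M(H)$ and finitely many $(n+1)$-spheres. Since $n\ge3$, maps between such complexes lie in the stable range and are suspensions. Let $W\subset\pi_{2n}(Y)$ be the subgroup generated by the elements $[x,y]\circ\eta$ with $x,y\in H$. These elements are symmetric and bilinear in $x,y$, have order at most $2$, and equal $[x,y\circ\eta]$. We use the following standard facts; see \cite{whitehead}.

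\begin{enumerate}
\item[(F1)] Every homomorphism $H\to A$ is induced by a map $Y\to M(A)$. A map inducing zero is a sum of maps $x\circ\eta\circ c$ with $x\in A$ and $c\in H^{n+1}(Y)$. Indeed, such a map factors through a wedge of $(n+1)$-spheres, and $\pi_{n+1}M(A)=A\otimes\Z/2$.
\item[(F2)] For $f\in\pi_{2n}(S^n)$ we have $(x+y)\circ f\equiv x\circ f+y\circ f$ modulo $W$. Equality holds if $f$ is a suspension, in particular for $f=\eta\circ g$ with $g\in\pi_{2n}(S^{n+1})$.
\item[(F3)] For $n\ne3,7$, let $E\colon\pi_{2n}(S^n)\to\Pi_n$ be suspension ($n$ even) or stabilization ($n$ odd). Then $E$ is onto, and its kernel is generated by $[\iota,\iota]\circ\eta$. This follows from the EHP sequence and Adams' theorem on the Hopf invariant \cite{adams60}.
\end{enumerate}

For an arbitrary $\psi\in\pi_{2n}(Y)$, let $D_\psi\colon H^{n+1}(Y)\to H$ be cap product with the top cell of $Y\cup_\psi e^{2n+1}$. Put $A_\psi(c)=c\circ\psi\in\pi^s_{n-1}$. Both $D_\psi$ and $A_\psi$ are additive in $\psi$ and natural in $Y$. For $d>0$ we denote the bottom cell of $M_d$ by $x\colon S^n\to M_d$ and the pinch map by $p\colon M_d\to S^{n+1}$.

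A decomposition of $H$ into cyclic groups of orders $d_i$, with generators $x_i$, writes $Y$ as a wedge of the spaces $Y_i=M_{d_i}$ and of $(n+1)$-spheres. Let $\psi_i\in\pi_{2n}(Y_i)$ be the projection of $\psi$.

\begin{lemma}\label{split}
If $D_\psi=0$ and $A_\psi=0$, then $\psi-\sum_i\psi_i$ is a sum of elements $[x_i,x_{i'}]\circ\eta$ with $i\ne i'$.
\end{lemma}

\begin{proof}
By the Hilton--Milnor theorem, $\pi_{2n}(Y)$ is the direct sum of the groups $\pi_{2n}(Z)$ for the wedge summands $Z$, and of one cross term $\pi^s_{2n+1}(Z\wedge Z')$ for each unordered pair of summands. The cross terms are embedded by Whitehead products. The components of $\psi$ on the $(n+1)$-spheres are values of $A_\psi$, so they vanish.

Order each pair so that an $(n+1)$-sphere, if there is one, comes first. There is an exact sequence
\begin{equation}\label{cross}
H_n(Z)\otimes H_n(Z')\otimes\Z/2\to\pi^s_{2n+1}(Z\wedge Z')\to H_{2n+1}(Z\wedge Z')\to0 .
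\end{equation}
The first map sends $x\otimes y$ to $[x,y]\circ\eta$. Slant product identifies the last group with $\Hom(H^{n+1}(Z),H_n(Z'))$. The image there of the cross term of $\psi$ is, up to sign, the corresponding component of the diagonal of the top cell, that is, of $D_\psi$. So it vanishes.
\end{proof}

\begin{lemma}\label{formula}
Let $g\colon Y\to Z$ be a map to a complex of the same kind, $x\in\pi_n(Z)$ and $c\in H^{n+1}(Y)$. Then
\[
(g+x\circ\eta\circ c)\circ\psi=g\circ\psi+x\circ\eta\circ A_\psi(c)+[x,g_*D_\psi c]\circ\eta .
\]
\end{lemma}

\begin{proof}
The map on the left is $\mathrm{id}+c\colon Y\to Y\vee S^{n+1}$ followed by $(g,x\circ\eta)$. The image of $\psi$ in $\pi_{2n}(Y\vee S^{n+1})$ has components $\psi$, $c\circ\psi$, and a cross term in $\pi^s_{2n+1}(S^{n+1}\wedge Y)=H$. By naturality of $D_\psi$, the cross term is the Whitehead product of $\pm D_\psi c$ with the inclusion of $S^{n+1}$. Now apply $(g,x\circ\eta)$.
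\end{proof}

Together with (F1), this shows that $\omega(a)$ is well defined.

\begin{lemma}\label{moore}
Let $d>0$, and let $K_d$ be the kernel of $p_*\colon\pi_{2n}(M_d)\to\pi_{2n}(S^{n+1})$.
\begin{enumerate}
\item If $n$ is even, then $K_d=x\circ\pi_{2n}(S^n)$.
\item If $n$ is odd and $n\ne3,7$, there is a homomorphism $t\colon K_d\to\Z/2d$ with kernel $x\circ\pi_{2n}(S^n)$ and image $\{t : dt\text{ is even}\}$. A map $M_d\to M_{d'}$ of degree $u$ on the bottom cell and degree $v$ on the top cell multiplies $t$ by $uv$.
\item In the situation of (2), let $X$ be the total space of an $S^n$-fibration over $S^{n+1}$ with Euler number $d$. Then $Y=M_d$, $\varphi\in K_d$ and $t(\varphi)=\pm1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be the homotopy fiber of $p$. By Gray's theorem \cite{gray},
\[
F\simeq S^n\cup_{\pm d[\iota,\iota]}e^{2n}\cup e^{3n}\cup\cdots ,
\]
with $H_{2n}(F)=H_n(S^n)\otimes H_n(\Omega S^{n+1})$ naturally. The connecting map $\partial\colon\Omega S^{n+1}\to F$ has degree $\pm d$ on $H_{2n}$, and it sends the suspension of $f$ to $\pm(d\iota)\circ f$. There is an exact sequence
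\[
\pi_{2n}(S^n)\to\pi_{2n}(F)\to H_{2n}(F)=\Z\xrightarrow{\ \pm d[\iota,\iota]\ }\pi_{2n-1}(S^n),
\]
and $K_d=\pi_{2n}(F)/\partial\pi_{2n+1}(S^{n+1})$. For even $n$ the class $[\iota,\iota]$ has infinite order, which gives (1).

In (2) the class $[\iota,\iota]$ has order $2$. The Hurewicz image of $\partial g$ is $\pm d$ times the Hopf invariant of $g$, and these Hopf invariants are exactly the even integers. So the Hurewicz image of a lift to $F$ defines $t$ modulo $2d$, with the stated properties.

In (3), $Y$ is the union of the fiber and a lift of the cell of the base, and the projection of $X$ extends $p$. Hence $\varphi\in K_d$. The induced map of fibers $F\to S^n$ has the same relative homotopy groups as $Y\to X$. So $\pi_{2n+1}(S^n,F)=H_{2n+1}(S^n,F)=\Z$, and the boundary of a generator is a lift of $\pm\varphi$. Since $H_{2n+1}(S^n,F)\to H_{2n}(F)$ is an isomorphism, $t(\varphi)=\pm1$.
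\end{proof}

For the rest of this section, let $n\ne3,7$.

Suppose that $n$ is odd and $A_\psi=0$. A character $a\colon H\to\Q/\Z$ of order dividing $d$ gives a map $\hat a\colon Y\to M_d$, and $\hat a\circ\psi\in K_d$. Define
\[
q_\psi(a)=t(\hat a\circ\psi)/d\in\Q/2\Z .
\]
By Lemmas \ref{formula} and \ref{moore}(2), this is independent of $\hat a$ and of $d$, and $q_\psi(\lambda a)=\lambda^2q_\psi(a)$. Define $b_\psi$ from $D_\psi$ as $b$ was defined from $D$.

\begin{lemma}\label{quadratic}
For a suitable choice of the sign of $t$, the function $q_\psi$ descends to a quadratic refinement of $b_\psi$ on $T$, and $q_\psi(a)\equiv b_\psi(a,a)$ modulo $\Z$.
\end{lemma}

\begin{proof}
Take $d$ even, and factor $\hat a+\hat a'$ through $M_d\vee M_d$. The difference $(\hat a+\hat a')\psi-\hat a\psi-\hat a'\psi$ is the image of a cross term under the fold map. Since $t$ vanishes on $W$, sequence \eqref{cross} shows that $t$ of this difference is the value on $d\,b_\psi(a,a')$ of a homomorphism $\Z/d\to\Z/2d$ depending only on $n$ and $d$.

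To compute that homomorphism, take the sphere bundle of $d/2$ times the tangent bundle of $S^{n+1}$, with $a=a'$ dual to the fiber. Here $b(a,a)=\pm1/d$, and the difference has $t=4t(\varphi)-2t(\varphi)=\pm2$. Therefore
\[
q_\psi(a+a')-q_\psi(a)-q_\psi(a')=\pm2b_\psi(a,a').
\]
Neither $q_\psi$ nor $b_\psi$ depends on $d$, so one sign serves for all $d$. We normalize $t$ so that it is $+$. Putting $a'=a$ gives the congruence.

Finally, a character $a$ vanishing on $\Tors H$ lifts to $\Z$, so we can choose $\hat a$ to factor through $S^n$. Then $q_\psi(a)=0$ and $b_\psi(a,-)=0$. Hence $q_\psi$ descends to $T$.
\end{proof}

Next we define $\beta_\psi\in H\otimes\Pi_n$, still assuming $A_\psi=0$. For odd $n$ the sequence
\[
0\to H\otimes\pi^s_n\to\pi^s_{2n}(Y)\to\Hom(H^{n+1}(Y),\pi^s_{n-1})
\]
is exact, as one checks on each summand. We let $\beta_\psi$ be the stable class of $\psi$.

For even $n$, composition defines a natural homomorphism $H\otimes\Pi_n\to\pi_{2n+1}(\Sigma Y)$, because all elements of $\Pi_n$ are suspensions. It is injective: by Gray's theorem one dimension higher, the kernel of $\Pi_n\to\pi_{2n+1}(\Sigma M_d)$ is $d\,\Pi_n$. The suspension of $\psi$ lies in its image by Lemma \ref{moore}(1), since cross terms suspend to zero. We let $\beta_\psi$ be this suspension.

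In both cases $q_\psi$ and $\beta_\psi$ are additive and natural, and they vanish on $W$. For $\psi=x\circ f$ we have $q_\psi=0$ and $\beta_\psi=x\otimes Ef$.

\begin{lemma}\label{kernel}
If $D_\psi$, $A_\psi$, $\beta_\psi$ and, for odd $n$, $q_\psi$ all vanish, then $\psi\in W$.
\end{lemma}

\begin{proof}
By Lemmas \ref{split} and \ref{moore}, $\psi\equiv\sum x_i\circ f_i$ modulo $W$, with $f_i\in\pi_{2n}(S^n)$. Since $\sum x_i\otimes Ef_i=0$, each $Ef_i$ lies in $d_i\Pi_n$. By (F3), $f_i\equiv d_if_i'$ modulo $[\iota,\iota]\circ\eta$ for some $f_i'$. By (F2), $x_i\circ f_i\equiv(d_ix_i)\circ f_i'=0$ modulo $W$.
\end{proof}

If $\alpha=0$, we put $q=q_\varphi$ and $\beta=\beta_\varphi$. The next lemma holds for all $n\ge3$, with the stable class of $\varphi$ in place of $\beta$ when $n=3,7$.

\begin{lemma}\label{spivak}
Let $\nu\colon Y\to BG$ be the restriction of the Spivak fibration of $X$. Then $\alpha=\pm\nu_*\colon\pi_n(Y)\to\pi_n(BG)=\pi^s_{n-1}$. If $\alpha=0$, then $\nu\in H^{n+1}(Y;\pi^s_n)$, and its Poincar\'e dual is the stable image of $\pm\beta$.
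\end{lemma}

\begin{proof}
Since $Y$ is a suspension, the Thom spectrum $Y^\nu$ is the cone of the stable map $\Sigma^{-1}Y\to S^0$ determined by $\nu$. The Thom spectrum over $X$ is Spanier--Whitehead dual to $X_+$ \cite{spivak}. Removing its top cell shows that $Y^\nu$ is dual to $X$, with the bottom cell dual to the top cell. So the stable class of $\varphi$ is dual to $\pm\nu$, under a self-duality of $Y$ that induces Poincar\'e duality on homology. Both assertions follow.
\end{proof}

It remains to define $q$ and $\beta$ for smooth manifolds with $\alpha\ne0$. We fix a complex $L$, a map $p\colon L\to S^{n+1}$ and a suspension $\hat\rho\in\pi_{2n}(L)$ with $p\circ\hat\rho=\rho$.
\begin{itemize}
\item If $n\equiv0\pmod4$, take $L=S^{n+1}$, $p=\mathrm{id}$ and $\hat\rho=\rho$.
\item If $n\equiv1,2\pmod8$, then $\rho=\eta\circ\rho_1$ for some $\rho_1\in\pi_{2n}(S^{n+2})$, by Bott periodicity. Take $L=M_2$ and $\hat\rho=\tilde\eta\circ\rho_1$, where $\tilde\eta\in\pi_{n+2}(M_2)$ satisfies $p\circ\tilde\eta=\eta$.
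\end{itemize}
Choose $\tilde\alpha$ with $\alpha=\tilde\alpha\cdot\rho$. Checking on each summand of $Y$, we find a map $s\colon L\to Y$ with $c\circ s=\tilde\alpha(Dc)\,p$ for all $c\in H^{n+1}(Y)$. It is unique up to maps $x\circ\eta\circ p$. If $\alpha$ is not odd, then $L=S^{n+1}$, and we require $s\in2\pi_{n+1}(Y)$. Put
\[
\varphi^\circ=\varphi-s\circ\hat\rho .
\]
Then $A_{\varphi^\circ}=0$, and $D_{\varphi^\circ}=D$ because $\hat\rho$ is a suspension. Changing $\tilde\alpha$ changes $s$ by a multiple of the order of $\rho$, which does not affect $s\circ\hat\rho$. So $\varphi^\circ$ is unique if $\alpha$ is not odd, and unique up to elements $x\circ\eta\rho$ if $\alpha$ is odd. We define $q=q_{\varphi^\circ}$ and $\beta=\beta_{\varphi^\circ}$, the latter modulo $H\otimes\langle\eta\rho\rangle$ if $\alpha$ is odd. When $\alpha=0$ we set $\varphi^\circ=\varphi$.

\section{Fiber homotopy equivalences and equivalences of skeleta}\label{sec:eq}

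We begin with fibrations, where the stable class and the Euler number are the only invariants. This is the analogue over a sphere of the fiber homotopy lemma in \cite{liu}.

\begin{lemma}\label{fiber}
Let $n$ be odd and $n\ne3,7$. The Euler number and the stable class give a bijection from oriented fiber homotopy classes of $S^n$-fibrations over $S^{n+1}$ to $2\Z\times\pi_n^s$.
\end{lemma}

\begin{proof}
The fibrations are classified by $\pi_n(SG(n+1))$. In the homotopy sequence of the evaluation fibration $\Omega^nS^n\to SG(n+1)\to S^n$, the boundary maps are Whitehead products with $\iota$. We obtain
\[
0\to\pi_{2n}(S^n)/\langle[\iota,\iota]\circ\eta\rangle\to\pi_n(SG(n+1))\to2\Z\to0,
\]
where the map to $2\Z$ is the Euler number. By (F3), stabilization maps the left-hand group isomorphically to $\pi_n^s$.
\end{proof}

For general $X$, Lemma \ref{kernel} leaves a remainder in $W$. We remove it with self-equivalences of $Y$. Maps of this kind already occur in \cite{jw,sasao,barden}; the point here is to list all of them and compute their effect.

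\begin{lemma}\label{skeleton}
If $\theta\colon H\to H'$ is an isomorphism preserving $b$, there is a homotopy equivalence $h\colon Y\to Y'$ with
\begin{equation}\label{compatible}
h_*=\theta\ \text{ on }H,\qquad \theta\circ D\circ h^*=D' .
\end{equation}
The maps satisfying \eqref{compatible} are exactly those obtained from $h$ by adding maps $x\circ\eta\circ c$.
\end{lemma}

\begin{proof}
In the stable range, a map $Y\to Y'$ consists of a map $Y\to M(H')$ and one class in $H^{n+1}(Y)$ for each $(n+1)$-sphere of $Y'$. Choose the first component to induce $\theta$. On the torsion subgroup of $H^{n+1}(Y')$, the second equation in \eqref{compatible} then says precisely that $\theta$ preserves $b$. On the classes of the $(n+1)$-spheres, that equation prescribes the remaining components.

The resulting map is an isomorphism on $H_n$ and on $H^{n+1}$. Hence it is an isomorphism on $H_{n+1}=\Hom(H^{n+1},\Z)$, and so a homotopy equivalence. The last assertion is (F1).
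\end{proof}

Let $R\subset\pi_{2n}(Y')$ be the subgroup generated by the elements
\begin{equation}\label{relations}
x\circ\eta\alpha'(y)+[x,y]\circ\eta,\qquad x,y\in H'.
\end{equation}

\begin{proposition}\label{criterion}
An isomorphism $\theta$ is realizable if and only if it preserves $b$ and $\alpha$, and $\delta=h\circ\varphi-\varphi'$ lies in $R$ for some $h$ satisfying \eqref{compatible}.
\end{proposition}

\begin{proof}
By cellular approximation, $\theta$ is realizable if and only if it is induced by an equivalence $g\colon Y\to Y'$ with $g\circ\varphi=\varphi'$. Such a map preserves $b$ and $\alpha$ and satisfies \eqref{compatible}. This proves necessity.

Conversely, suppose that $\theta$ preserves $\alpha$. By Lemma \ref{formula}, adding $x\circ\eta\circ c$ to $h$ changes $h\circ\varphi$ by the element \eqref{relations} with $y=\theta Dc$. As $h$ runs through the equivalences of Lemma \ref{skeleton}, the class $h\circ\varphi$ therefore runs through a full coset of $R$. If $\delta\in R$, this coset contains $\varphi'$.
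\end{proof}

\section{Homotopy classification}\label{sec:class}

All our invariants are natural under equivalences $g\colon Y\to Y'$ with $g\circ\varphi=\varphi'$. So in Theorems \ref{general} and \ref{explicit} only sufficiency needs proof. Suppose that $\theta$ preserves $b$ and $\alpha$, and take $h$ and $\delta$ as in Proposition \ref{criterion}. Then $D_\delta=0$ and $A_\delta=0$.

\begin{lemma}\label{local}
Let $H'=H_0\oplus C_1\oplus\dots\oplus C_u$, where each $C_i$ is cyclic and $\eta\alpha'(C_i)=0$. Let $a_0,a_1,\dots,a_u$ be the projections. If $\theta$ preserves each $\omega(a_i)$, then it is realizable.
\end{lemma}

\begin{proof}
Split $Y'$ according to this decomposition, and let $x_i$ generate $C_i$. By Lemma \ref{split},
\[
\delta=\delta_0+\delta_1+\dots+\delta_u+w,
\]
where $\delta_i=\hat a_i\circ\delta$ and $w$ is a sum of elements $[y,x_i]\circ\eta$ with $i\ge1$. The hypothesis says that $\delta_i\in I_{a_i}$. We show that every term lies in $R$.

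Let $i\ge1$ and $y\in H'$. Since $\eta\alpha'(x_i)=0$, the element \eqref{relations} for the pair $(y,x_i)$ is $[y,x_i]\circ\eta$. Hence $w\in R$. The element \eqref{relations} for the pair $(x_i,y)$ now shows that $x_i\circ\eta\alpha'(y)\in R$. So the inclusion of the $i$-th summand carries $I_{a_i}$ into $R$.

Finally, $\eta\alpha'(y)=\eta\alpha'(a_0y)$ for all $y$. So each generator of $I_{a_0}$ is itself an element \eqref{relations}. Thus $\delta\in R$, and Proposition \ref{criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Decompose $H'$ into cyclic groups of prime power or infinite order. The homomorphism $\eta\alpha'$ vanishes on those of odd order. List the other generators by increasing order. Keep a generator unchanged if its image under $\eta\alpha'$ is not in the span of the earlier images. Otherwise add to it a sum of earlier kept generators, so that its image becomes zero. This preserves its order and the direct sum decomposition. Exactly $r$ generators are kept. Let $H_0$ be their span and apply Lemma \ref{local}.
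\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
If $s$ is used to define $\varphi^\circ$, we may use $h\circ s$ to define $\varphi'^\circ$. Then $\delta=h\circ\varphi^\circ-\varphi'^\circ$.

(1) All the invariants in Lemma \ref{kernel} vanish on $\delta$, so $\delta\in W$. Since $\alpha$ is not odd, $\eta\alpha'=0$ and $R=W$. Apply Proposition \ref{criterion}.

(2) Now $\beta_\delta=x\otimes E(\eta\rho)$ for some $x\in H'$, and Lemma \ref{kernel} gives
\[
\delta\in x\circ\eta\rho+W.
\]
The elimination in the previous proof, applied to $\tilde\alpha'\bmod2$, shows that a homomorphism $a$ as in the statement exists. For $d>0$, take an element of order $d$ on which $\tilde\alpha'$ is odd. Then $d$ is a power of $2$, so $a$ maps this element to a unit. Hence $H'=H_0\oplus\ker a$ with $H_0\cong\Z/d$. For $d=0$ we choose $a$ as follows. We may replace $a$ by the primitive homomorphism of which it is an odd multiple, since an odd degree map of $S^n$ acts as the identity on $\eta\rho$ and $[\iota,\iota]\circ\eta$. We then have the same splitting.

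Write $\ker a=C_1\oplus\dots\oplus C_u$. The homomorphism $\tilde\alpha'$ is even on each $C_i$. For $i\ge1$, the group $I_{a_i}$ contains $x_i\circ\eta\rho$ (take $y$ to generate $H_0$) and $[x_i,x_i]\circ\eta$ (take $y=x_i$). So it contains $\delta_i$, and $\omega(a_i)$ is automatically preserved. By Lemma \ref{local}, only $\omega(a)$ remains.

If $x_0$ generates $H_0$, then $\delta_0$ lies in the span of $x_0\circ\eta\rho$ and $[x_0,x_0]\circ\eta$, and $I_a$ is generated by their sum. The quotient has order at most $2$.

(3) Suppose that $\alpha=0$ and $n$ is even. By Lemma \ref{moore}(1), the push-forward of $\varphi$ to any $M_d$ factors through $S^n$, so $b(a,a)=0$. For odd $n$, the restrictions on $q$ are those of Lemma \ref{quadratic}.

Conversely, given a triple, let $Y$ be the wedge of $M(H)$ and $\operatorname{rank}H$ spheres $S^{n+1}$. Define an isomorphism $D\colon H^{n+1}(Y)\to H$ by using $b$ on the torsion, and by matching the $(n+1)$-spheres with the infinite cyclic summands. By \eqref{cross}, we can choose cross terms realizing the components of $D$ between distinct summands, one for each unordered pair. The opposite components are then correct by commutativity of the cup product.

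For odd $n$, add on each $Y_i$ with $d_i>0$ an element of $K_{d_i}$ with $t=d_i\,q(a_i)$, where $a_i$ is the character dual to $x_i$. This is possible by Lemma \ref{moore}(2), because $d_i^2q(a_i)=0$ in $\Q/2\Z$. By Lemma \ref{quadratic} it gives the correct diagonal component of $D$. For even $n$ the diagonal components are zero, as required.

Finally, add elements $x_i\circ f_i$ to adjust $\beta$, using (F3). The resulting class $\varphi$ has $A_\varphi=0$ and $D_\varphi=D$. So its mapping cone is a Poincar\'e complex with the given invariants.
\end{proof}

We now use that the image of $J$ is a direct summand of $\pi_n^s$, of order $j_n$ \cite{adams66,quillen}.

\begin{proof}[Proof of Corollary \ref{smooth}]
In both cases $\pi_n(BO)=0$, so $\alpha=0$ by Lemma \ref{spivak}. The same lemma identifies $\pm\beta$ with the image of $\nu$ under $H\otimes\pi_{n+1}(BO)\to H\otimes\pi_n^s$. In (1) the source is zero. In (2) the source is $H$ and the kernel is $j_nH$. Since $q$ determines $b$, Theorem \ref{explicit}(1) gives the result.
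\end{proof}

\begin{proof}[Proof of Theorem \ref{bundles}]
Put $n=2k-1$. The number $m$ is even by Lemma \ref{fiber}. The total space $X$ of $\xi$ has $H=\Z/m$, generated by the fiber $x$. So $m$ is a homotopy invariant, and we may assume $m=m'$.

By Lemma \ref{moore}(3), $\alpha=0$, and we can orient $X$ so that $t(\varphi)=1$. The character $a$ with $a(x)=1/m$ then has $q(a)=1/m$. The Spivak fibration of $X$ is the pullback of $-\xi$, so $\beta=\pm x\otimes[\xi]$ by Lemma \ref{spivak}. Orient $X'$ in the same way.

Let $\theta$ be multiplication by $\lambda$. An orientation-reversing equivalence would require $\lambda^2\equiv-1\pmod{2m}$, which is impossible because $4$ divides $2m$. By Theorem \ref{explicit}(1), the spaces $X$ and $X'$ are therefore homotopy equivalent if and only if there is $\lambda$ with
\[
\lambda^2\equiv1\pmod{2m},\qquad [\xi']=\lambda[\xi]\ \text{ in }\pi_n^s\otimes\Z/m .
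\]
The signs in $\beta$ and $\beta'$ have been absorbed into $\lambda$. The first condition holds exactly when $\lambda\equiv\pm1$ modulo each prime power dividing $m$ exactly. This proves the criterion.

For vector bundles, every element of $\pi_n(SO)$ occurs with every even Euler number, since we can add multiples of the tangent bundle of $S^{2k}$. So the classes $[\xi]$ fill a direct summand of $\pi_n^s\otimes\Z/m$ isomorphic to $\Z/\gcd(m,j_n)$. The group $\{\pm1\}$ has $\lfloor\ell^e/2\rfloor+1$ orbits on $\Z/\ell^e$, which gives the count.
\end{proof}

\begin{remark}
For the bundles in \cite{liu}, homotopy equivalence of the total spaces coincides with fiber homotopy equivalence. Lemma \ref{fiber} and Theorem \ref{bundles} show that over spheres the first relation is much coarser. For example, the linear $S^{15}$-bundles over $S^{16}$ with Euler number $480$ form $480$ oriented fiber homotopy classes, but their total spaces have only $17\cdot2\cdot3=102$ homotopy types.
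\end{remark}

\begin{remark}
For $n=3,7$, and for complexes with $\alpha\ne0$ that are not smooth manifolds, our complete invariants are those of Theorem \ref{general}. They take values in homotopy groups of Moore spaces, and we have not reduced them further. We also do not determine which systems of invariants are realized by closed smooth manifolds.
\end{remark}

\begin{thebibliography}{99}
\bibitem{wall62} C.~T.~C. Wall, Classification of $(n-1)$-connected $2n$-manifolds, Ann. of Math. 75 (1962).
\bibitem{wall67} C.~T.~C. Wall, Classification problems in differential topology VI, Topology 6 (1967).
\bibitem{barden} D. Barden, Simply connected five-manifolds, Ann. of Math. 82 (1965).
\bibitem{stocker} R. St\"ocker, On the structure of $5$-dimensional Poincar\'e duality spaces, Comment. Math. Helv. 57 (1982).
\bibitem{crowley} D. Crowley, The classification of highly connected manifolds in dimensions $7$ and $15$, Ph.D. thesis, Indiana University, 2001.
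\bibitem{ishimoto} H. Ishimoto, Homotopy classification of connected sums of sphere bundles over spheres I, Nagoya Math. J. 83 (1981).
\bibitem{jw} I.~M. James and J.~H.~C. Whitehead, The homotopy theory of sphere bundles over spheres I, II, Proc. London Math. Soc. 4 (1954) and 5 (1955).
\bibitem{sasao} S. Sasao, On homotopy type of certain complexes, Topology 3 (1965).
\bibitem{ce} D. Crowley and C. Escher, A classification of $S^3$-bundles over $S^4$, Differential Geom. Appl. 18 (2003).
\bibitem{zp} Z. Zhu and J. Pan, Homotopy classification of $S^{2k-1}$-bundles over $S^{2k}$, preprint, 2025.
\bibitem{rm} A. Raj and T. Macko, On smooth and bundle structures on topological manifolds homotopy equivalent to $S^{4k-1}$-bundles over $S^{4k}$, arXiv:2609.16307.
\bibitem{liu} W. Liu, On the classification of $S^3$-bundles over $\mathbb CP^2$, arXiv preprint, November 2025.
\bibitem{whitehead} G.~W. Whitehead, Elements of Homotopy Theory, Springer, 1978.
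\bibitem{adams60} J.~F. Adams, On the non-existence of elements of Hopf invariant one, Ann. of Math. 72 (1960).
\bibitem{gray} B. Gray, On the homotopy groups of mapping cones, Proc. London Math. Soc. 26 (1973).
\bibitem{spivak} M. Spivak, Spaces satisfying Poincar\'e duality, Topology 6 (1967).
\bibitem{adams66} J.~F. Adams, On the groups $J(X)$ IV, Topology 5 (1966).
\bibitem{quillen} D. Quillen, The Adams conjecture, Topology 10 (1971).
\end{thebibliography}

\end{document}
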